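\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\one}{\mathbf 1}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak}
\allowdisplaybreaks

\begin{document}

\title[Best constants in the quantitative Faber--Krahn inequality]
{Best constants and optimal sets for the quantitative Faber--Krahn inequality}
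\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the best constant $\Lambda_*$ in the inequality
\[
\Acal(\Omega)^2\le\Lambda_*\,\delta(\Omega)
\]
of Brasco, De Philippis and Velichkov [Duke Math. J. 164 (2015)], where $\Acal$ is the Fraenkel asymmetry of an open set $\Omega\subset\R^n$ and $\delta$ is the relative Faber--Krahn deficit. In every dimension we identify the optimal constant $\Lambda_0$ for sets of vanishing asymmetry with the value of an auxiliary variational problem on the sphere. In the plane this problem is solved explicitly, and $\Lambda_0\approx0.8957$. For $n=2$ and $n=3$ we prove that $\Lambda_*>\Lambda_0$ and that $\Lambda_*$ is attained by an open set of positive asymmetry. No regularity theory for free boundaries is used.
\end{abstract}
\maketitle

\section{Introduction and main results}

This paper concerns the first eigenvalue $\lambda(\Omega)$ of the Dirichlet problem
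\begin{equation}\label{eq:dirichlet}
-\Delta u=\lambda u\ \text{in }\Omega,\qquad u\in H^1_0(\Omega),
\end{equation}
where $\Omega\subset\R^n$, $n\ge2$, is a nonempty open set of finite measure. Problem \eqref{eq:dirichlet} describes the fundamental tone of a membrane and the ground state of a confined particle. Let $B$ be the unit ball and $\lambda_B:=\lambda(B)$. The Faber--Krahn inequality says that the deficit
\[
\delta(\Omega):=\frac{|\Omega|^{2/n}\lambda(\Omega)}{|B|^{2/n}\lambda_B}-1
\]
is nonnegative. The distance of $\Omega$ from balls is measured by the Fraenkel asymmetry
\[
\Acal(\Omega):=\inf\left\{\frac{|\Omega\sd B'|}{|\Omega|}:\ B'\text{ is a ball with }|B'|=|\Omega|\right\}.
\]
Both quantities are invariant under translations and dilations.

Stability estimates for $\lambda(\Omega)$ go back to Melas \cite{Melas} and to Hansen and Nadirashvili \cite{HN}. Fusco, Maggi and Pratelli \cite{FMP} bounded $\Acal^4$ by a multiple of $\delta$. The optimal power is $\Acal^2$, as conjectured in \cite{BW,Nad} and proved by Brasco, De Philippis and Velichkov \cite{BDV}. Their theorem states that
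\begin{equation}\label{eq:Lambda-star}
\Lambda_*:=\sup_{\Acal(\Omega)>0}\frac{\Acal(\Omega)^2}{\delta(\Omega)}<\infty .
\end{equation}
Allen, Kriventsov and Neumayer \cite{AKN} added control of the eigenfunction. Recently, Guerra, Machado and Ramos \cite{GMR} gave a proof of \eqref{eq:Lambda-star} with a computable constant. These arguments lose constant factors and do not describe the supremum itself.

Two questions therefore arise. What is the optimal constant
\begin{equation}\label{eq:Lambda-zero}
\Lambda_0:=\lim_{\eps\to0}\ \sup_{0<\Acal(\Omega)<\eps}\frac{\Acal(\Omega)^2}{\delta(\Omega)}
\end{equation}
for sets close to a ball? And is $\Lambda_*$ attained? For the planar isoperimetric inequality both questions have been answered. The asymptotic constant was found for convex sets by Hall, Hayman and Weitsman \cite{HHW,HH}, and for all sets by Cicalese and Leonardi \cite{CL1}, who thereby proved a conjecture of Hall. An optimal planar set exists by \cite{CL2} and by the work of Bianchini, Croce and Henrot \cite{BCH}. Optimizers of stability constants are also known to exist for the Sobolev inequality \cite{Konig} and the logarithmic Sobolev inequality \cite{DS}. For the Faber--Krahn inequality both questions have, to our knowledge, remained open even in the plane.

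Our aim is to answer the first question in all dimensions and the second one for $n=2,3$. Let $\sigma$ be the uniform probability measure on $\Sp:=\pa B$, and let $\|\cdot\|$ be the norm of $L^2(\sigma)$. For $s\in L^2(\sigma)$, we write $s_k$ for its projection onto the spherical harmonics of degree $k$. Set $\nu:=n/2-1$ and let $j$ be the first positive zero of the Bessel function $J_\nu$, so that $\lambda_B=j^2$. Define
\begin{equation}\label{eq:mu}
\mu_k:=k+n-1-\beta_k,\qquad
\beta_k:=\frac{jJ_{\nu+k+1}(j)}{J_{\nu+k}(j)},\qquad k\ge1,
\end{equation}
and
\begin{equation}\label{eq:S}
S_n:=\sup_{s\in\Kcal}\sum_{k\ge2}\frac{\|s_k\|^2}{\mu_k},\qquad
\Kcal:=\{s\in L^\infty(\Sp):\ |s|\le1,\ s_1=0\}.
\end{equation}
The first result is the following.

\begin{theorem}\label{thm:main}
Let $\Lambda_0$ be given by \eqref{eq:Lambda-zero}. Then
\begin{enumerate}
\item[$(i)$] for every $n\ge2$,
\[
\Lambda_0=\frac{n^2}{2}S_n\le\frac{n^3}{2(j^2-n)};
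\]
\item[$(ii)$] for $n=2$,
\[
\Lambda_0=\frac{16}{\pi^2}\sum_{m=1,3,5,\dots}\frac1{m^2}
\left(1+\frac{jJ_{2m}'(j)}{J_{2m}(j)}\right)^{-1}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\rm
Numerically, the value in $(ii)$ is $0.8957\ldots$. Thus planar open sets satisfy
\[
\delta(\Omega)\ge\bigl(1.116\ldots+o(1)\bigr)\Acal(\Omega)^2\quad\text{as }\Acal(\Omega)\to0,
\]
and the coefficient is optimal. For smooth perturbations of the disc, the numbers $\mu_k$ already appear in Rayleigh's expansion \cite[\S210]{Rayleigh}. The difficulty is to pass to arbitrary open sets without losing a constant. In \cite{BDV} the set is regularized by a free boundary problem. Here we keep the set, discard the tangential energy in a thin layer around $\Sp$, and estimate the remaining energy on each ray separately. See Section \ref{sec:stability}.
\end{remark}

We turn to the second question. A maximizing sequence for $\Lambda_*$ may converge to a ball, where the quotient is undefined. Theorem \ref{thm:main} gives the highest value that such a sequence can reach. For $n=2,3$ we show that suitable disconnected sets exceed this value, which leads to the next result.

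\begin{theorem}\label{thm:main-2}
Let $n=2$ or $n=3$. Then $\Lambda_*>\Lambda_0$, and there is an open set $\Omega_*\subset\R^n$ of finite measure such that
\[
\Acal(\Omega_*)>0\quad\text{and}\quad\Acal(\Omega_*)^2=\Lambda_*\,\delta(\Omega_*).
\]
\end{theorem}

\begin{remark}\rm
The plan of the proof is taken from the work of Yu and Tang \cite{YT} on two-component Bose--Einstein condensates. They express a threshold as the supremum of a quotient whose denominator is the deficit of a sharp inequality. They bound the level of degenerating sequences through the inverse of the linearized operator, and then exceed that level with semi-trivial states. In our setting \eqref{eq:S} takes the place of their linear problem, and the semi-trivial states become unions of balls with an eigenfunction supported in only one of them. A comparison of levels is also the basis of \cite{BCH,Konig}.

As in \cite{YT}, the result describes a threshold. For $\tau<\Lambda_*^{-1}$, the functional $\delta-\tau\Acal^2$ is minimized only by sets of zero asymmetry. At $\tau=\Lambda_*^{-1}$ the set $\Omega_*$ becomes a further minimizer, although balls remain local minimizers for all $\tau<\Lambda_0^{-1}$.
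\end{remark}

\begin{remark}\rm
The implication ``$\Lambda_*>\Lambda_0\Rightarrow\Lambda_*$ is attained'' is proved in every dimension. We have not proved the strict inequality for $n\ge4$, and attainment remains open there. Nor do we identify $\Omega_*$. In the plane, two distant equal discs give $\Lambda_*\ge1$, and we do not know whether they are optimal.
\end{remark}

Section \ref{sec:prelim} collects facts about eigenfunctions and the linearized form. The stability estimate is proved in Section \ref{sec:stability}, and problem \eqref{eq:S} is studied in Section \ref{sec:auxiliary}. Theorems \ref{thm:main} and \ref{thm:main-2} are proved in Sections \ref{sec:sharp} and \ref{sec:attained}, respectively.

\section{Preliminaries}\label{sec:prelim}

We normalize Lebesgue measure so that $\mathrm dx=r^{n-1}\mathrm dr\dd\sigma(\omega)$ for $x=r\omega$. Then $|B|=1/n$, while $\delta$ and $\Acal$ are unchanged. We write $B_r$ for the ball of radius $r$ centered at the origin. Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $n$.

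A first eigenfunction $u$ of $\Omega$ is always taken nonnegative and extended by zero. The Dirichlet heat semigroup is dominated by the free one \cite[Section~2.1]{Davies}, so
\begin{equation}\label{eq:heat}
u\le e^{t\lambda(\Omega)}e^{t\Delta}u\quad\text{a.e. in }\R^n,\ t>0.
\end{equation}
In particular, $\|u\|_\infty\le Ce^{\lambda(\Omega)}\|u\|_2$.

Let $v=v(r)$ be the radial solution of $-\Delta v=\lambda_Bv$ in the whole of $\R^n$ with
\begin{equation}\label{eq:v}
v(1)=0,\qquad v'(1)=-1,\qquad v''(1)=n-1.
\end{equation}
Then $v_B:=v\one_B$ is a first eigenfunction of $B$, and $v'<0$ on $(0,1]$. Rellich's identity gives $\lambda_B\|v_B\|_2^2=\frac12$. For $k\ge1$, set
\[
Z_k(r):=r^{-\nu}\frac{J_{\nu+k}(jr)}{J_{\nu+k}(j)}.
\]
If $Y$ is a spherical harmonic of degree $k$, then $Z_k(r)Y(\omega)$ is a smooth solution of the same equation as $v$. Moreover,
\[
Z_k(1)=1,\qquad Z_k'(1)+n-1=\mu_k,\qquad Z_1=-v'.
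\]

The recurrence relation for Bessel functions yields
\begin{equation}\label{eq:recursion}
\beta_1=n,\qquad \beta_{k+1}=n+2k-\frac{j^2}{\beta_k}.
\end{equation}
We also have $\beta_k=\sum_{i\ge1}2j^2/(j_{\nu+k,i}^2-j^2)$, where the positive zeros $j_{\alpha,i}$ of $J_\alpha$ increase with $\alpha$, see \cite[\S15.41 and \S15.6]{Watson}. Hence $0<\beta_{k+1}<\beta_k$, and
\begin{equation}\label{eq:mu-properties}
\mu_1=0,\qquad \mu_2=\frac{j^2}{n}-1,\qquad \mu_{k+1}>\mu_k+1.
\end{equation}

Define
\[
\Qcal(w):=\int_B\bigl(|\nabla w|^2-\lambda_Bw^2\bigr)\dd x+(n-1)\int_\Sp w^2\dd\sigma
\]
and
\[
T:=\left\{w\in H^1(B):\ \int_Bwv\dd x=\int_Bw\,\pa_lv\dd x=0,\ l=1,\dots,n\right\}.
\]

\begin{lemma}\label{lem:coercive}
There exist $K,c>0$ such that every $w\in T$ with trace $\psi$ satisfies
\[
\Qcal(w)+K\psi_0^2\ge\max\Bigl\{\sum_{k\ge2}\mu_k\|\psi_k\|^2,\ c\|w\|_{H^1(B)}^2\Bigr\}.
\]
\end{lemma}

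\begin{proof}
Expand $w=\sum_kw_k$ in spherical harmonics, so that $\Qcal(w)=\sum_k\Qcal(w_k)$. Fix a smooth radial function $\chi$ with $\chi(1)=1$ and $\int_B\chi v\dd x=0$. Write
\[
w_0=\chi\psi_0+\zeta_0,\qquad w_k=Z_k\psi_k+\zeta_k\quad(k\ge1).
\]
Each $\zeta_k$ lies in $H_0^1(B)$ and is orthogonal to $v$. Since $\lambda_B$ is simple, $\Qcal(\zeta_k)\ge c\|\zeta_k\|_{H^1}^2$. Integration by parts gives $\Qcal(w_k)=\mu_k\|\psi_k\|^2+\Qcal(\zeta_k)$ for $k\ge1$, and Young's inequality gives $\Qcal(w_0)\ge\frac c2\|\zeta_0\|_{H^1}^2-C\psi_0^2$. With $K:=C+1$ we obtain
\[
\Qcal(w)+K\psi_0^2\ge\psi_0^2+\sum_{k\ge2}\mu_k\|\psi_k\|^2+\frac c2\sum_{k\ge0}\|\zeta_k\|_{H^1}^2 .
\]
This proves the first bound. If the left side vanishes, then $w=Z_1\psi_1$ is a combination of the $\pa_lv$, and $w\in T$ forces $w=0$.

Suppose that the second bound fails. Then the left side tends to zero along a sequence in $T$ of unit $H^1$-norm. The embeddings of $H^1(B)$ into $L^2(B)$ and $L^2(\Sp)$ are compact, so every weak limit makes the left side vanish and is therefore zero. The terms without gradient then tend to zero, and hence so does the gradient term. This contradicts the normalization.
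\end{proof}

For $\phi\in L^2(\sigma)$, set
\[
N(\phi):=\min_{b\in\R^n}\int_\Sp|\phi-b\cdot\omega|\dd\sigma .
\]
Any minimizer satisfies $|b|\le C\|\phi\|$. For $|\phi|\le\frac12$, let $E_\phi:=\{r\omega:0\le r<1+\phi(\omega)\}$. If $|b|\le\frac12$, the ball $B+b$ has radial function $1+b\cdot\omega+O(|b|^2)$. Polar coordinates then give
\begin{equation}\label{eq:polar}
\left|\,|E_\phi\sd(B+b)|-\int_\Sp|\phi-b\cdot\omega|\dd\sigma\right|\le C\bigl(\|\phi\|^2+|b|^2\bigr).
\end{equation}

\begin{lemma}\label{lem:dual}
For every $\phi\in L^2(\sigma)$ with $\phi_0=0$,
\[
N(\phi)^2\le S_n\sum_{k\ge2}\mu_k\|\phi_k\|^2 .
\]
The constant $S_n$ is optimal even among finite sums of spherical harmonics of degree at least two.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, $N(\phi)=\max_{s\in\Kcal}\int_\Sp s\phi\dd\sigma$. The inequality now follows from the Cauchy--Schwarz inequality. Given $s\in\Kcal$ and $L\ge2$, take $\phi=\sum_{k=2}^Ls_k/\mu_k$. Then
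\[
N(\phi)\ge\sum_{k=2}^L\frac{\|s_k\|^2}{\mu_k}=\sum_{k\ge2}\mu_k\|\phi_k\|^2,
\]
which proves optimality.
\end{proof}

\section{A quantitative stability estimate}\label{sec:stability}

The following estimate gives the upper bound for $\Lambda_0$. Its proof does not use \eqref{eq:Lambda-star}.

\begin{proposition}\label{prop:stability}
Let $\Omega_i$ be open sets with $|\Omega_i|=|B|$, $\Acal(\Omega_i)\to0$ and $\delta(\Omega_i)\to0$. Then
\[
\Acal(\Omega_i)^2\le\Bigl(\frac{n^2}{2}S_n+o(1)\Bigr)\delta(\Omega_i)\quad\text{as }i\to\infty .
\]
\end{proposition}

\begin{proof}
Fix $\rho>0$, small in terms of $n$ only, and put $r_0:=1-\rho$. In this proof $o(1)$ refers to $i\to\infty$ with $\rho$ fixed, and $C$ does not depend on $\rho$.

\step{Step 1: normalization.}
Translate $\Omega_i$ so that $|\Omega_i\sd B|\to0$. Let $u_i$ be a first eigenfunction with $\|u_i\|_2=\|v_B\|_2$. The sequence is bounded in $H^1\cap L^\infty$, so $\int_{\R^n\setminus B}u_i^2\dd x\to0$. Any weak $H^1$-limit is thus a strong $L^2$-limit, belongs to $H_0^1(B)$, and has Rayleigh quotient at most $\lambda_B$. It must equal $v_B$. Since the norms converge, $u_i\to v_B$ in $H^1(\R^n)$. By \eqref{eq:heat},
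\[
u_i\le e^{t\lambda(\Omega_i)}\bigl(e^{t\Delta}v_B+Ct^{-n/4}\|u_i-v_B\|_2\bigr).
\]
Let $i\to\infty$ and then $t\to0$. As $v_B$ is Lipschitz, we obtain
\begin{equation}\label{eq:convergence}
\|u_i-v_B\|_{H^1(\R^n)}\to0\quad\text{and}\quad\|(u_i-v_B)_+\|_\infty\to0 .
\end{equation}

With $g_0:=v$ and $g_l:=\pa_lv$, consider the continuous maps
\[
F_i(a,y):=\left(\int_B\bigl[a\,u_i(r_0x+y)-v(r_0x)\bigr]g_l(x)\dd x\right)_{l=0,\dots,n}.
\]
Near $(1,0)\in\R\times\R^n$ they converge uniformly to the map $F$ obtained by replacing $u_i$ with $v$. We have $F(1,0)=0$, and $DF(1,0)$ is diagonal with positive entries because $v>0$ and $v'<0$ on $(0,1)$. By the Brouwer degree, $F_i$ has zeros $(a_i,y_i)\to(1,0)$. Replace $u_i$ by $a_iu_i(\cdot+y_i)$ and $\Omega_i$ by $\Omega_i-y_i$. This preserves \eqref{eq:convergence}.

From now on we omit the index $i$ and write $\delta:=\delta(\Omega)$. Set
\[
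w:=u-v,\qquad \widetilde w(x):=w(r_0x),\qquad \eta:=\|\widetilde w\|_{H^1(B)}.
\]
Then $\widetilde w\in T$, $\eta\to0$, and
\begin{equation}\label{eq:deficit}
\int_{\R^n}\bigl(|\nabla u|^2-\lambda_Bu^2\bigr)\dd x=\lambda_B\|u\|_2^2\,\delta=\bigl(\tfrac12+o(1)\bigr)\delta .
\end{equation}
For large $i$, \eqref{eq:convergence} also gives
\begin{equation}\label{eq:small}
u\le C\rho\ \text{ outside }B_{r_0},\qquad u\le\rho^2\ \text{ outside }B .
\end{equation}

\step{Step 2: the energy on a ray.}
For a.e. $\omega\in\Sp$, the function $r\mapsto u(r\omega)$ belongs to $H^1(r_0,\infty)$, and we take its continuous representative. Let $R=R(\omega)$ be its first zero in $[r_0,1+\rho]$, with $R:=1+\rho$ if there is none. Define
\begin{gather*}
\phi(\omega):=R-1,\qquad \psi(\omega):=w(r_0\omega),\\
D(\omega):=\int_{r_0}^Rw_r^2\,r^{n-1}\dd r,\qquad
X(\omega):=\int_R^\infty\one_{\{u>0\}}r^{n-1}\dd r .
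\end{gather*}
Thus $|\phi|\le\rho$, and $\psi$ is the trace of $\widetilde w$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:oscillation}
|w(r\omega)-\psi|\le C\sqrt{\rho D}\quad\text{for }r_0\le r\le R .
\end{equation}
Either $u(R\omega)=0$, or $\phi=\rho$ and $u(R\omega)\le\rho^2$. In both cases \eqref{eq:v} shows that $|w(R\omega)-\phi|\le C\rho|\phi|$. For small $\rho$, it follows that
\begin{equation}\label{eq:phi-psi}
|\phi-\psi|\le C\rho|\psi|+C\sqrt{\rho D}.
\end{equation}

Let
\[
\Ecal(\omega):=\int_{r_0}^\infty\bigl(u_r^2-\lambda_Bu^2+\one_{\{u>0\}}\bigr)r^{n-1}\dd r .
\]
The same expression for $v_B$ equals
\[
\Ecal_B:=-v(r_0)v'(r_0)r_0^{n-1}+\frac{1-r_0^n}{n}.
\]
Since $(r^{n-1}v')'=-\lambda_Br^{n-1}v$, we have
\[
\int_{r_0}^R\bigl(u_r^2-\lambda_Bu^2\bigr)r^{n-1}\dd r
=D-\lambda_B\int_{r_0}^Rw^2r^{n-1}\dd r+\Bigl[(2u-v)v'r^{n-1}\Bigr]_{r_0}^R .
\]
Consequently,
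\begin{equation}\label{eq:ray-identity}
\Ecal-\Ecal_B+2v'(r_0)r_0^{n-1}\psi
=D-\lambda_B\int_{r_0}^Rw^2r^{n-1}\dd r+G+\Theta,
\end{equation}
where
\begin{align*}
G&:=\frac{R^n-1}{n}-v(R)v'(R)R^{n-1}=(n-1)\phi^2+O(|\phi|^3),\\
\Theta&:=2u(R\omega)v'(R)R^{n-1}+\int_R^\infty\bigl(u_r^2-\lambda_Bu^2+\one_{\{u>0\}}\bigr)r^{n-1}\dd r .
\end{align*}

We claim that $\Theta\ge\rho X/2$. If $u(R\omega)=0$, this follows from the first bound in \eqref{eq:small}. Otherwise $R=1+\rho$, and $\theta:=|v'(R)|$ satisfies
\[
\theta^2=1-2(n-1)\rho+O(\rho^2)\le1-\rho .
\]
Since $u_r=0$ a.e. on $\{u=0\}$,
\[
\int_R^\infty\bigl(u_r^2+\theta^2\one_{\{u>0\}}\bigr)r^{n-1}\dd r
\ge2\theta R^{n-1}\int_R^\infty|u_r|\dd r\ge2\theta R^{n-1}u(R\omega).
\]
Hence $\Theta\ge(1-\theta^2-\lambda_B\rho^4)X\ge\rho X/2$, as claimed.

By \eqref{eq:oscillation}, the integral of $w^2$ in \eqref{eq:ray-identity} is at most $C\rho(\psi^2+\rho D)$. By \eqref{eq:phi-psi},
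\[
G\ge(n-1-C\rho)\phi^2\ge(n-1-C\sqrt\rho)\psi^2-C\sqrt\rho\,D .
\]
We conclude that, for small $\rho$,
\begin{equation}\label{eq:ray}
\Ecal-\Ecal_B+2v'(r_0)r_0^{n-1}\psi\ge(n-1-C\sqrt\rho)\psi^2+\frac12D+\frac\rho2X .
\end{equation}

\step{Step 3: the total energy.}
Put
\[
\Dcal:=\int_\Sp D\dd\sigma,\qquad
Y:=\int_\Sp X\dd\sigma+|\Omega\setminus\{u>0\}|,\qquad
h:=|B_{r_0}\cap\{u=0\}| .
\]
On $B_{r_0}\cap\{u=0\}$ we have $|w|=v\ge c\rho$. The Sobolev inequality with $p=2+2/n$ gives
\begin{equation}\label{eq:holes}
h\le C\rho^{-p}\eta^p=o(1)\eta^2 .
\end{equation}
Let $I(f):=\int_{\R^n}(|\nabla f|^2-\lambda_Bf^2+\one_{\{f>0\}})\dd x$. Since $I(v_B)=|B|=|\Omega|$, \eqref{eq:deficit} becomes
\[
\bigl(\tfrac12+o(1)\bigr)\delta=I(u)-I(v_B)+|\Omega\setminus\{u>0\}| .
\]
The contribution of $B_{r_0}$ to $I(u)-I(v_B)$ is
\[
\int_{B_{r_0}}\bigl(|\nabla w|^2-\lambda_Bw^2\bigr)\dd x+2v'(r_0)r_0^{n-1}\psi_0-h .
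\]
The contribution of its complement is at least $\int_\Sp(\Ecal-\Ecal_B)\dd\sigma$, because $|\nabla u|^2\ge u_r^2$. When we insert \eqref{eq:ray}, the terms linear in $\psi$ cancel. We rescale $B_{r_0}$ to $B$ and use \eqref{eq:holes} and the trace inequality $\|\psi\|\le C\eta$. For large $i$, this gives
\begin{equation}\label{eq:total}
\bigl(\tfrac12+o(1)\bigr)\delta\ge\Qcal(\widetilde w)-C\sqrt\rho\,\eta^2+\frac12\Dcal+\frac\rho2Y .
\end{equation}
In particular $Y\to0$, since $\delta\to0$ and $\eta\to0$.

\step{Step 4: the volume constraint.}
Let $M^2:=\eta^2+\Dcal$. From \eqref{eq:phi-psi},
\begin{equation}\label{eq:L2}
\|\phi-\psi\|\le C\sqrt\rho\,M,\qquad\|\phi\|\le CM .
\end{equation}
By the definition of $R$, we have $u>0$ a.e. in $E_\phi\setminus B_{r_0}$. Thus
\begin{equation}\label{eq:star}
|\Omega\sd E_\phi|\le h+Y .
\end{equation}
Now $|\Omega|=|B|$, $|E_\phi|-|B|=\phi_0+O(\|\phi\|^2)$ and $\|\phi\|\le\rho$. Hence $|\phi_0|\le C\rho M+h+Y$. Together with \eqref{eq:holes} and \eqref{eq:L2}, this yields, for large $i$,
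\begin{equation}\label{eq:mean}
|\psi_0|\le C\sqrt\rho\,M+Y .
\end{equation}
As $Y\to0$, we get $K\psi_0^2\le C\rho M^2+\rho Y/4$ for large $i$. Then \eqref{eq:total} implies
\[
\bigl(\tfrac12+o(1)\bigr)\delta\ge\Qcal(\widetilde w)+K\psi_0^2+\frac12\Dcal+\frac\rho4Y-C\sqrt\rho\,M^2 .
\]
If $\rho$ is small, the second bound in Lemma \ref{lem:coercive} absorbs the last term. The first bound can then be applied, and we obtain
\begin{equation}\label{eq:final}
M^2+\rho Y\le C\delta,\qquad
\sum_{k\ge2}\mu_k\|\psi_k\|^2\le\bigl(\tfrac12+C\sqrt\rho+o(1)\bigr)\delta .
\end{equation}

\step{Step 5: the asymmetry.}
Let $b$ realize $N(\phi)$. Then $|b|\le C\|\phi\|\le C\sqrt\delta$. By \eqref{eq:polar}, \eqref{eq:holes}, \eqref{eq:star} and \eqref{eq:final},
\[
\Acal(\Omega)\le n|\Omega\sd(B+b)|\le nN(\phi)+C\rho^{-1}\delta .
\]
Moreover, $N(\phi)\le N(\psi-\psi_0)+|\psi_0|+\|\phi-\psi\|$. Lemma \ref{lem:dual}, \eqref{eq:L2}, \eqref{eq:mean} and \eqref{eq:final} now give
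\[
\Acal(\Omega)\le\Bigl(n\sqrt{S_n/2}+C\sqrt\rho+o(1)\Bigr)\sqrt\delta .
\]
Since $\rho$ can be taken arbitrarily small, the proposition follows.
\end{proof}

\section{An auxiliary variational problem}\label{sec:auxiliary}

We now compute $S_2$ and estimate $S_3$. On the circle we use subordination. This tool was applied to the corresponding problem for the perimeter in \cite{HHW,HH}, and the truncation argument below is due to Rogosinski \cite{Rog}.

\begin{proposition}\label{prop:S2}
For $n=2$, the function $s^*(\theta):=\operatorname{sgn}\cos2\theta$ is a maximizer in \eqref{eq:S}, and
\[
S_2=\frac{8}{\pi^2}\sum_{m=1,3,5,\dots}\frac1{m^2\mu_{2m}} .
\]
\end{proposition}

\begin{proof}
Let $s\in\Kcal$ be nonconstant. Let $f(z)=s_0+\sum_{k\ge1}a_kz^k$ be the holomorphic function in the unit disc whose real part is the Poisson integral of $s$. Then $|\operatorname{Re}f|<1$, $a_1=0$ and $\|s_k\|^2=|a_k|^2/2$ for $k\ge1$. Write $s_0=2\alpha/\pi-1$ with $0<\alpha<\pi$. The function
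\[
g(z):=s_0+\frac{2}{\pi\mathrm i}\log\frac{1-ze^{-\mathrm i\alpha}}{1-ze^{\mathrm i\alpha}}
=s_0+\sum_{k\ge1}b_kz^k,\qquad b_k=\frac{4\sin k\alpha}{\pi k},
\]
maps the disc conformally onto the strip $\{|\operatorname{Re}\zeta|<1\}$. Hence $\varphi:=g^{-1}\circ f$ maps the disc into itself, and $\varphi(0)=\varphi'(0)=0$.

Fix $L\ge2$ and set $p(z):=\sum_{1\le k\le L/2}b_kz^k$. Then $f-s_0-p\circ\varphi=O(z^{L+1})$. Littlewood's subordination theorem \cite[Theorem~6.1]{Duren} states that $\|p\circ\varphi\|_{H^2}\le\|p\|_{H^2}$ in the Hardy space. Therefore
\[
\sum_{k=2}^L\|s_k\|^2\le\frac8{\pi^2}\sum_{1\le k\le L/2}\frac{\sin^2k\alpha}{k^2}.
\]
The last sum is symmetric about $\alpha=\pi/2$, and its derivative in $\alpha$ is $\sum_{k\le L/2}k^{-1}\sin2k\alpha$. This derivative is positive on $(0,\pi/2)$ by the Fej\'er--Jackson inequality \cite[Chapter~II, \S9]{Zygmund}. So the sum is largest at $\alpha=\pi/2$.

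Now $s^*\in\Kcal$, $\|s^*_{2m}\|^2=8/(\pi m)^2$ for odd $m$, and all other components of $s^*$ vanish. We have thus shown that
\[
\sum_{k=2}^L\|s_k\|^2\le\sum_{k=2}^L\|s_k^*\|^2\quad\text{for all }L\ge2 .
\]
Since $1/\mu_k$ decreases to zero, summation by parts completes the proof.
\end{proof}

To estimate $S_3$, we average the following inequality over great circles.

\begin{lemma}\label{lem:circle}
Every measurable $s:\Sp^1\to[-1,1]$ satisfies
\[
s_0^2+\frac{\pi^2}{8}\|s_2\|^2+\frac{11}{10}\|s_3\|^2\le1 .
\]
\end{lemma}

\begin{proof}
Let $0\le f\le1$ have mean $p$, and let $l\ge1$. Placing the mass of $f$ where a translate of $\cos l\theta$ is largest, we see that
\begin{equation}\label{eq:bathtub}
\left|\int fe^{\mathrm il\theta}\dd\sigma\right|\le\frac{\sin\pi p}{\pi}.
\end{equation}
Write $s=s^e+s^o$, where $s^e$ is even and $s^o$ is odd under $\theta\mapsto\theta+\pi$. Then $|s^e|+|s^o|\le1$. Let $p_\pm$ be the means of the positive and negative parts of $s^e$, and let $q:=1-p_+-p_-$. Then $s_0=p_+-p_-$ and $|s_0|\le1-q$. The positive and negative parts of $s^o$ have mean at most $q/2$.

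Set $x:=\sin^2(\pi s_0/2)$ and $y:=\sin^2(\pi q/2)$, so that $0\le y\le1-x$. Applying \eqref{eq:bathtub} to these four parts, we obtain
\[
\|s_2\|^2\le\frac{2}{\pi^2}(\sin\pi p_++\sin\pi p_-)^2=\frac8{\pi^2}(1-x)(1-y),\qquad
\|s_3\|^2\le\frac8{\pi^2}y .
\]
Since $8.8/\pi^2<0.9$, it suffices to show that
\[
s_0^2+(1-x)(1-y)+0.9y\le1 .
\]
The left side is affine in $y$, so we check the endpoints. At $y=0$, the inequality follows from $s_0^2\le x$. At $y=1-x$, it reads
\[
s_0^2\le x^2+0.1(1-x).
\]
If $|s_0|\ge\frac12$, this holds because $|s_0|\le x$. If $|s_0|\le\frac12$, then $s_0^2\le x/2$, and it holds because $x^2-0.6x+0.1>0$.
\end{proof}

\begin{proposition}\label{prop:S3}
There holds $S_3\le1/2.618$.
\end{proposition}

\begin{proof}
Let $s:\Sp^2\to[-1,1]$ be measurable, and let $s^\Gamma$ be its restriction to a uniformly random great circle $\Gamma$. The mean of $s(\omega)s(\omega')$ over pairs at angular distance $\theta$ can be computed in two ways. By the Funk--Hecke formula,
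\[
\mathbb E\sum_{l\ge0}\|s_l^\Gamma\|^2\cos l\theta=\sum_{k\ge0}\|s_k\|^2P_k(\cos\theta).
\]
The Legendre polynomials satisfy
\[
P_k(\cos\theta)=\sum_{m=0}^k\gamma_m\gamma_{k-m}\cos(k-2m)\theta,\qquad\gamma_m:=4^{-m}\binom{2m}{m},
\]
see \cite[\S4.9]{Szego}. Hence $\mathbb E\|s_l^\Gamma\|^2=\sum_kc_{kl}\|s_k\|^2$, where
\[
c_{k0}=\gamma_{k/2}^2,\qquad c_{kl}=2\gamma_{(k-l)/2}\,\gamma_{(k+l)/2}\quad(l\ge1)
\]
if $k-l$ is even and nonnegative, and $c_{kl}=0$ otherwise. Averaging Lemma \ref{lem:circle} over $\Gamma$ gives
\[
\sum_kA_k\|s_k\|^2\le1,\qquad A_k:=c_{k0}+\frac{\pi^2}{8}c_{k2}+\frac{11}{10}c_{k3}.
\]
We also have $\sum_k\|s_k\|^2\le1$. It is therefore enough to verify that
\begin{equation}\label{eq:check}
\mu_k(0.18+0.82A_k)\ge2.618\quad\text{for all }k\ge2 .
\end{equation}

Here $j=\pi$ and $\mu_k=k+2-\beta_k$. From \eqref{eq:recursion},
\[
\beta_2=5-\frac{\pi^2}{3}\in(1.7101,1.7102),\qquad\beta_3<1.229,\qquad\beta_4<0.97 .
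\]
Since $\beta_k$ decreases, $\mu_k>k+1$ for $k\ge4$. Also $\beta_5=\pi^2/(13-\beta_6)<\pi^2/12<0.83$. This gives the following table, whose last three columns are lower bounds.
\[
\begin{array}{c|c|l|l|c}
k&\text{exact value of }A_k&A_k&\mu_k&\mu_k(0.18+0.82A_k)\\ \hline
2&1/4+3\pi^2/32&1.1752&2.2898&2.6187\\
3&11/16&0.6875&3.77&2.80\\
4&9/64+5\pi^2/128&0.52&5&3.03\\
5&77/256&0.30&6.17&2.628\\
6&25/256+105\pi^2/4096&0.35&7&3.26\\
7&2079/10240&0.20&8&2.75
\end{array}
\]
Now let $k\ge8$. The bound $\gamma_m\ge1/(2\sqrt m)$ for $m\ge1$ shows that $c_{k2}\ge1/k$ for even $k$ and $c_{k3}\ge1/k$ for odd $k$. Thus $A_k\ge1.1/k$, and the left side of \eqref{eq:check} is at least $(k+1)(0.18+0.9/k)$. This expression increases for $k\ge8$ and equals $2.6325$ at $k=8$.
\end{proof}

\section{Nodal domains and proof of Theorem \ref{thm:main}}\label{sec:sharp}

To see that Proposition \ref{prop:stability} is optimal, we use nodal domains whose first eigenvalue is exactly $\lambda_B$.

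\begin{lemma}\label{lem:sharp}
Let $\phi=\sum_{k=2}^L\phi_k\ne0$. There are open sets $\Omega_t$ such that, as $t\searrow0$,
\[
\delta(\Omega_t)=2t^2\sum_{k=2}^L\mu_k\|\phi_k\|^2+O(t^3),\qquad
\Acal(\Omega_t)=ntN(\phi)+O(t^2).
\]
\end{lemma}

\begin{proof}
Let $H(r\omega):=\sum_kZ_k(r)\phi_k(\omega)$. For small $t$, the first zero $R_t(\omega)$ of $v+tH$ on each ray is a smooth function of $(t,\omega)$, by the implicit function theorem. From \eqref{eq:v},
\[
R_t=1+t\phi+t^2\Bigl(\frac{n-1}{2}\phi^2+\phi\,H_r|_{r=1}\Bigr)+O(t^3).
\]
The function $v+tH$ is a positive Dirichlet eigenfunction of $\Omega_t:=E_{R_t-1}$, so $\lambda(\Omega_t)=\lambda_B$. Since $\phi_0=0$,
\[
\frac{|\Omega_t|}{|B|}=\int_\Sp R_t^n\dd\sigma
=1+nt^2\sum_k\bigl(n-1+Z_k'(1)\bigr)\|\phi_k\|^2+O(t^3).
\]
This gives the expansion of $\delta(\Omega_t)$.

A ball of measure $|\Omega_t|$ has radius $1+O(t^2)$. Since $|\Omega_t\sd B|=O(t)$, the center of an optimal ball is $O(t)$. The expansion of $\Acal(\Omega_t)$ now follows from \eqref{eq:polar}.
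\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
Consider sets with $0<\Acal(\Omega_i)\to0$. Along a subsequence on which $\delta(\Omega_i)$ stays away from zero, the quotient in \eqref{eq:Lambda-zero} tends to zero. Along a subsequence on which $\delta(\Omega_i)\to0$, Proposition \ref{prop:stability} applies. Hence $\Lambda_0\le n^2S_n/2$.

Lemma \ref{lem:sharp} and the optimality in Lemma \ref{lem:dual} give the reverse inequality. Parseval's identity and \eqref{eq:mu-properties} show that $S_n\le1/\mu_2=n/(j^2-n)$, which proves $(i)$. For $n=2$ we have $\mu_k=1+jJ_k'(j)/J_k(j)$, so $(ii)$ follows from Proposition \ref{prop:S2}.
\end{proof}

\section{Proof of Theorem \ref{thm:main-2}}\label{sec:attained}

We first show that maximizing sequences which stay away from balls produce a maximizer. For a measurable set $E$, let
\[
\Pi(E):=\sup_{y\in\R^n}\frac{|E\cap(B+y)|}{|B|}.
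\]
If $|\Omega|=|B|$, then $\Acal(\Omega)=2(1-\Pi(\Omega))$. Volume that is lost at infinity can be restored by the next lemma.

\begin{lemma}\label{lem:fill}
Let $0<\kappa<1$, and let $E$ be open with $|E|\le|B|$ and $\Pi(E)\le\kappa$. Then there is an open set $\Omega\supset E$ with $|\Omega|=|B|$ and $\Pi(\Omega)\le\kappa$.
\end{lemma}

\begin{proof}
Since $|E|<\infty$, we can choose $L>4/\kappa$ points $x_l$, at mutual distances greater than $4$, such that $|E\cap(B_3+x_l)|\le\kappa|B|/4$. For $0\le t^n\le\kappa/2$, set
\[
\Omega^t:=E\cup\bigcup_l(B_t+x_l).
\]
The measure of $\Omega^t$ is continuous in $t$. It equals $|E|$ at $t=0$, and it is at least $L\kappa|B|/4>|B|$ at $t^n=\kappa/2$. Take $\Omega:=\Omega^t$ with $|\Omega^t|=|B|$.

A unit ball meets at most one of the added balls. If it meets $B_t+x_l$, then it lies in $B_3+x_l$, and its intersection with $\Omega$ has measure at most $3\kappa|B|/4$. Otherwise it meets only $E$.
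\end{proof}

\begin{lemma}\label{lem:compact}
Let $n\ge2$. If $\Lambda_*>\Lambda_0$, then $\Lambda_*$ is attained by an open set.
\end{lemma}

\begin{proof}
Let $\Omega_i$ be a maximizing sequence with $|\Omega_i|=|B|$. Since $\Lambda_*>\Lambda_0$, the asymmetries stay away from zero. Passing to a subsequence and using \eqref{eq:Lambda-star}, we have
\[
\Pi(\Omega_i)\to\kappa<1,\qquad
\lambda(\Omega_i)\to\lambda_\infty:=\lambda_B\left(1+\frac{4(1-\kappa)^2}{\Lambda_*}\right).
\]
In this proof, constants may also depend on $\kappa$, $\Lambda_*$ and the limit $u$ constructed below.

\step{Step 1: a nonzero limit.}
Let $u_i$ be first eigenfunctions with $\|u_i\|_2=1$. They are bounded in $H^1\cap L^\infty$, and $\|u_i\|_\infty\ge|B|^{-1/2}$. By \eqref{eq:heat}, after translations we have $(e^\Delta u_i)(0)\ge c>0$. Along a subsequence, $u_i\to u$ weakly in $H^1(\R^n)$ and a.e. Then $u$ is bounded and nonnegative, and $u\ne0$ because $(e^\Delta u)(0)\ge c$.

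Passing to the limit in \eqref{eq:heat} gives $u\le e^{t\lambda_\infty}e^{t\Delta}u$. Multiply by $u$, integrate, and differentiate at $t=0$. We obtain
\begin{equation}\label{eq:rayleigh}
\|\nabla u\|_2^2\le\lambda_\infty\|u\|_2^2 .
\end{equation}
Let $E:=\{u>0\}$. Since $\one_E\le\liminf_i\one_{\Omega_i}$ a.e., Fatou's lemma yields
\begin{equation}\label{eq:E}
|E|\le|B|,\qquad0<\Pi(E)\le\kappa .
\end{equation}

\step{Step 2: almost minimality.}
Let $\eps>0$ be small. Suppose that $0\le f\in H^1(\R^n)$, $f\ne0$ and $|\{f>0\}\setminus E|\le\eps|B|$. We claim that
\begin{equation}\label{eq:almost}
\|\nabla f\|_2^2\ge(\lambda_\infty-C\eps)\|f\|_2^2 .
\end{equation}
Take $\varphi_l\in C_c^\infty(\R^n)$ converging to $f$ in $H^1$ and a.e. Set $t_l:=\|\varphi_l-f\|_2^{1/2}+1/l$ and $F_l:=\{\varphi_l>t_l\}$. The sets $F_l$ are open, and $|F_l\setminus\{f>0\}|\to0$ by Chebyshev's inequality. Testing with $(\varphi_l-t_l)_+$ and using Fatou's lemma, we get
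\[
\limsup_{l\to\infty}\lambda(F_l)\le\frac{\|\nabla f\|_2^2}{\|f\|_2^2}.
\]
For large $l$, \eqref{eq:E} gives $|F_l|\le(1+2\eps)|B|$ and $\Pi(F_l)\le\kappa+2\eps$. So the dilated set $F_l':=(1+2\eps)^{-1/n}F_l$ satisfies $|F_l'|\le|B|$ and $\Pi(F_l')\le\kappa+4\eps<1$. Enlarge $F_l'$ by Lemma \ref{lem:fill}, which does not increase its eigenvalue. The definition of $\Lambda_*$ then gives
\[
(1+2\eps)^{2/n}\lambda(F_l)=\lambda(F_l')\ge\lambda_B\left(1+\frac{4(1-\kappa-4\eps)^2}{\Lambda_*}\right),
\]
and \eqref{eq:almost} follows.

\step{Step 3: continuity of $u$.}
We use harmonic replacement, as in \cite{AC}. For $x\in\R^n$ and small $r$, let $f$ be harmonic in $B_r+x$ and equal to $u$ elsewhere. Then \eqref{eq:almost} applies with $\eps=r^n$, and $\|f\|_2^2\ge\|u\|_2^2-Cr^n$. Together with \eqref{eq:rayleigh}, this gives
\[
\int_{B_r+x}|\nabla(u-f)|^2\dd y=\|\nabla u\|_2^2-\|\nabla f\|_2^2\le Cr^n .
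\]
Since $|\nabla f|^2$ is subharmonic in $B_r+x$, for $0<r'<r$ we have
\[
\int_{B_{r'}+x}|\nabla u|^2\dd y\le2\Bigl(\frac{r'}{r}\Bigr)^n\int_{B_r+x}|\nabla u|^2\dd y+Cr^n .
\]
The standard iteration lemma yields $\int_{B_r+x}|\nabla u|^2\dd y\le Cr^{n-1}$, uniformly in $x$. By Morrey's Dirichlet growth theorem, $u\in C^{0,1/2}(\R^n)$. Both results are in \cite[Chapter~III]{Giaquinta}.

\step{Step 4: the maximizer.}
For the continuous representative of $u$, the set $E$ is open and $u$ tends to zero at infinity. Thus $(u-t)_+$ has compact support in $E$ for each $t>0$, and $u\in H_0^1(E)$. By \eqref{eq:rayleigh}, $\lambda(E)\le\lambda_\infty$. Let $\Omega_*\supset E$ be given by Lemma \ref{lem:fill}. Then
\[
\Acal(\Omega_*)\ge2(1-\kappa)>0,\qquad\delta(\Omega_*)\le\frac{4(1-\kappa)^2}{\Lambda_*}.
\]
Hence $\Acal(\Omega_*)^2\ge\Lambda_*\delta(\Omega_*)$, and equality holds by \eqref{eq:Lambda-star}.
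\end{proof}

What is left is the strict inequality between the two levels.

\begin{lemma}\label{lem:strict}
If $n=2$, then $\Lambda_*\ge1>0.93>\Lambda_0$. If $n=3$, then $\Lambda_*>1.721>1.719>\Lambda_0$.
\end{lemma}

\begin{proof}
Let $\Omega$ be a finite union of balls at mutual distances greater than $2$, with $|\Omega|=|B|$. Suppose that the largest ball has measure $\kappa|B|$. Then $\Pi(\Omega)=\kappa$ and $\lambda(\Omega)=\kappa^{-2/n}\lambda_B$. Therefore
\begin{equation}\label{eq:test}
\Lambda_*\ge\frac{4(1-\kappa)^2}{\kappa^{-2/n}-1}\quad\text{for all }0<\kappa<1 .
\end{equation}

\medskip\noindent\textbf{Case 1: $n=2$.}
The choice $\kappa=1/2$ gives $\Lambda_*\ge1$. Since $j>2.404$, \eqref{eq:mu-properties} shows that $\mu_2>1.88$ and that $\mu_k>5.88$ for $k\ge6$. By Proposition \ref{prop:S2},
\[
\Lambda_0=2S_2\le\frac{16}{\pi^2}\left(\frac1{1.88}+\frac{\pi^2/8-1}{5.88}\right)<0.93 .
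\]

\medskip\noindent\textbf{Case 2: $n=3$.}
Take $\kappa=4/9$. Since $1.7171^3>81/16$, we have $\kappa^{-2/3}<1.7171$, and \eqref{eq:test} gives
\[
\Lambda_*>\frac{100}{81\times0.7171}>1.721 .
\]
On the other hand, Theorem \ref{thm:main} and Proposition \ref{prop:S3} give
\[
\Lambda_0=\frac92S_3\le\frac{4.5}{2.618}<1.719 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main-2}}]
Lemma \ref{lem:strict} gives $\Lambda_*>\Lambda_0$, and Lemma \ref{lem:compact} then provides the set $\Omega_*$.
\end{proof}

\end{document}
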